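\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corol}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[definition]{Construction}
\theoremstyle{remark}
\newtheorem{ex}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\glu}{\mathfrak{g}}
\newcommand{\Glu}{\mathcal{G}}
\newcommand{\Ori}{\mathcal{O}}
\newcommand{\Suit}{\mathcal{S}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\title{Bijections between the two map expansions\\ of the $\beta$-ensemble, at all orders}
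\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The cumulants of the Gaussian $\beta$-ensemble have two expansions in terms of maps. La Croix's runs over maps on all surfaces, weighted by a measure of non-orientability. Buc--d'Alch\'e's runs over orientable maps with labelled vertices. Buc--d'Alch\'e related them bijectively at the first two orders in $1/N$, which correspond to the sphere and the projective plane. We construct a weight-preserving bijection between the two complete expansions, for every $N$, every $\beta$ and all face degrees. It extends the many-to-one correspondence known for $\RP^2$ to the unhandled maps of every non-orientable surface. A second bijection makes a labelled map on any surface orientable while keeping all its labels. We also obtain a labelled expansion, and the corresponding bijection, for the Laguerre $\beta$-ensemble.
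\end{abstract}

\section{Introduction}

Gaussian matrix integrals count maps, that is, graphs cellularly embedded in compact surfaces \cite{BIPZ}. Hermitian matrices produce orientable surfaces, and real symmetric matrices produce all surfaces (see \cite{MW}). The eigenvalue laws of these two models are the cases $\beta=2$ and $\beta=1$ of the \emph{$\beta$-ensemble}, the probability measure on $\mathbb{R}^N$ with density proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^{\beta}\prod_i \mathrm{e}^{-\beta\lambda_i^2/4},\qquad \beta>0 .
\]
We set $\alpha=2/\beta$, $b=\alpha-1$ and $p_k=\sum_i\lambda_i^k$. Fix positive integers $\bm n=(n_1,\dots,n_l)$ with even sum $n$, and let $\kappa_l(\bm n)$ be the joint cumulant of $p_{n_1},\dots,p_{n_l}$. For general $\beta$, this cumulant has been expanded over maps in two ways.

To state them, take $l$ oriented polygons with $n_1,\dots,n_l$ numbered sides. Let $\Glu(\bm n)$ be the set of connected maps obtained by gluing the sides in pairs, each pair in either of the two possible ways. Let $\Ori(\bm n)\subset\Glu(\bm n)$ consist of the \emph{oriented} maps, in which every pair is glued consistently with the orientations. We write $V_\map$ for the vertex set of $\map$. The Euler genus of $\map$ is
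\[
h(\map)=\nu-\#V_\map,\qquad\text{where }\nu=n/2-l+2 .
\]

The first expansion is due to La Croix \cite{LaC}, and settles the marginal form of the $b$-conjecture of Goulden and Jackson \cite{GJ}. In our normalization it reads
\begin{equation}\label{eq:LC}
\kappa_l(\bm n)=\sum_{\map\in\Glu(\bm n)}b^{\vartheta(\map)}N^{\#V_\map}.
\end{equation}
Here $\vartheta(\map)$ counts the twists met when the root edge is deleted repeatedly. It is La Croix's measure of non-orientability, plus a term for the orientations of the $l-1$ non-root faces (Section~\ref{sec:root}). This theory was extended to constellations by Chapuy and Do\l\k{e}ga \cite{CD22}. See \cite{CPZ} for an approach by Virasoro constraints, and \cite{Xu} for asymptotics of the coefficients.

The second expansion was derived by Buc--d'Alch\'e \cite{BdA} from the tridiagonal model of Dumitriu and Edelman \cite{DE}, after the leading order at $\beta=2$ had been treated in \cite{AAM}. A \emph{labelling} of $\map$ is a function $\ell\colon V_\map\to\N=\{0,1,\dots\}$ that varies by at most $1$ along each edge. It is \emph{suitable} if its minimum is $0$; such maps come from \cite{BFG}. Let $V^\star$ be the set of vertices having a neighbour of smaller label, and $V^{\min}$ its complement, the set of local minima. We define the \emph{defect} $d$ and the integer $p$ by
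\[
d(\map,\ell)=h(\map)+\#V^{\min}-1,\qquad p(\map,\ell)=n/2-\#V^\star=l-1+d(\map,\ell).
\]
Let $\Suit_d(\bm n)$ be the set of suitably labelled \emph{oriented} maps of defect $d$. Then \cite[Theorem 1.2]{BdA} states that
\begin{equation}\label{eq:BdA}
\kappa_l(\bm n)=\sum_{d\ge0}\alpha^{l-1+d}\sum_{(\map,\ell)\in\Suit_d(\bm n)}\ \sum_{k=1}^N\ \prod_{v\in V^\star}\bigl(k-\ell(v)\bigr).
\end{equation}
In \cite{BdA} the product is expanded in elementary symmetric polynomials. The coefficients are then
\[
\langle e_q\rangle_{\bm n,\,l-1+d}=\sum_{(\map,\ell)\in\Suit_d(\bm n)}e_q\bigl(\ell(v);\,v\in V^\star\bigr).
\]

The equality of \eqref{eq:LC} and \eqref{eq:BdA} is explained bijectively in \cite{BdA} for the coefficients of $N^\nu$ and $N^{\nu-1}$. The second of these rests on a $2^{l-1}$-to-$1$ mapping from pointed maps on $\RP^2$ to $\Suit_1(\bm n)$, which uses the planarity of the orientation covering. Our main result relates the two expansions in full. For a word $\eps$ in $0$ and $1$, let $|\eps|$ be its number of ones.

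\begin{theorem}\label{thm:main}
Let $N\ge1$ and $C=\{0,\dots,N-1\}$. The constructions of Section~\ref{sec:bij} give a bijection between
\begin{itemize}
\item the pairs $(\map,c)$ with $\map\in\Glu(\bm n)$ and $c\colon V_\map\to C$, and
\item the tuples $(\map',\ell,c',\eps)$, where $\map'\in\Ori(\bm n)$, $\ell$ is a labelling of $\map'$ with values in $C$, $c'\colon V^\star\to C$ satisfies $c'\ge\ell$, and $\eps\in\{0,1\}^{p(\map',\ell)}$,
\end{itemize}
such that $\vartheta(\map)=|\eps|$. The same holds when root-edge deletion is replaced by any rule in the sense of Definition~\ref{def:rule}.
\end{theorem}

Summing $b^{\vartheta}$ over the first set gives the right-hand side of \eqref{eq:LC}. Summing $b^{|\eps|}$ over the second gives that of \eqref{eq:BdA}. One bijection thus accounts for every $\beta$ and every order in $1/N$. It can also be restricted to a given Euler genus. Following La Croix, we call a map \emph{unhandled} if root-edge deletion never removes a handle (Section~\ref{sec:root}).

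\begin{corol}\label{cor:surface}
Let $h\ge0$.
\begin{enumerate}
\item The pointed maps of $\Glu(\bm n)$ of Euler genus $h$ inject into $\Suit_h(\bm n)\times\{0,1\}^{l-1+h}$, with $\vartheta=|\eps|$.
\item There is a $2^{l-1}$-to-$1$ mapping from the pointed unhandled maps of $\Glu(\bm n)$ of Euler genus $h$ onto $\Suit_h(\bm n)$.
\end{enumerate}
\end{corol}

Every map on $\RP^2$ is unhandled, so $h=1$ recovers the result of \cite[Section 5]{BdA}, by a different construction. For $h=2$, pointed unhandled maps on the Klein bottle correspond to planar maps with three local minima together with pointed maps on the torus. Other bijections between special non-orientable maps with one face and orientable maps were found by Do\l\k{e}ga \cite{Dol} and by Czy\.zewska-Jankowska and \'Sniady \cite{CJS}.

The bijection of Theorem~\ref{thm:main} is built recursively from local moves, with no signs or cancellations. These moves modify distances. If the order of deletion is allowed to depend on the labels, there is a direct construction that keeps them.

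\begin{theorem}\label{thm:labels}
There is a bijection between the labelled maps $(\map,\ell)$ with $\map\in\Glu(\bm n)$ and the triples $(\map',\ell',\eps)$, where $(\map',\ell')$ is a labelled map of $\Ori(\bm n)$ and $\eps\in\{0,1\}^{p(\map',\ell')}$. It has the following properties.
\begin{enumerate}
\item Each corner of the polygons has the same label in $\map$ and in $\map'$.
\item The sets $V^\star$ of the two maps are in a bijection that preserves the label and the number of edges leading to a smaller label. In particular the defects agree.
\item $|\eps|$ is the number of twists met when the edges of $\map$ are deleted from the highest to the lowest, as in Construction~\ref{constr:down}. If $\map$ is oriented, then $\map'=\map$ and $\eps=0$.
\end{enumerate}
\end{theorem}

Forgetting $\eps$ gives a label-preserving $2^{l-1+d}$-to-$1$ mapping in each defect $d$. Distance labellings on non-orientable surfaces were encoded in \cite{CD17,Bet} by one-face maps on the same surface. Here the surface changes and the faces are kept.

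In Section~\ref{sec:glu} we describe edge deletion as an operation on circles and arcs. In Section~\ref{sec:exchange} we show bijectively that the order of deletion is irrelevant. Theorems~\ref{thm:main} and~\ref{thm:labels} are proved in Section~\ref{sec:bij}. Section~\ref{sec:orders} contains the proof of Corollary~\ref{cor:surface} and a formula for all the $\langle e_q\rangle$. In Section~\ref{sec:laguerre} we extend \eqref{eq:BdA} and Theorem~\ref{thm:main} to the Laguerre ensemble.

\section{Gluings and deletion rules}\label{sec:glu}

\subsection{States and moves}

Deleting an edge of a map transforms the boundaries of the faces. We describe this transformation for circles and for parts of circles.

\begin{definition}
A \textbf{piece} is a circle or a segment, on which finitely many disjoint closed intervals, the \textbf{sides}, are drawn. A segment is called an \textbf{arc}. Its two extremities are its \textbf{ends}, and they lie on no side. The \textbf{corners} of a piece are the components of the complement of its sides, and its \textbf{length} is its number of sides. A \textbf{state} is a finite set of pieces. Its sides and ends are its \textbf{items}.

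A \textbf{move} either identifies two ends, or identifies two sides in one of the two possible ways and erases their interiors. It is a \textbf{join} if the two items lie on different pieces, and it is \textbf{internal} otherwise.
\end{definition}

A move turns a state into a state. Two circles, or two arcs, are isomorphic when they have the same length.

Suppose that the pieces are oriented, so that each arc has a tail and a head. A move is \emph{straight} if it identifies a head with a tail, or identifies two sides in opposite directions. The new pieces then inherit an orientation. The other moves are \emph{twisted}. For an internal move, the distinction does not depend on the orientation chosen.

\begin{definition}
A \textbf{gluing} of a state is a set of moves that uses each item once. An \textbf{open gluing} uses each side once and no end. The circles of length $0$ left after all these moves are the \textbf{vertices}. The arcs of length $0$ left by an open gluing are its \textbf{residual arcs}. The \textbf{components} are the classes of pieces of the initial state that are connected by the moves.
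\end{definition}

We identify a polygon with its boundary circle. Then $\Glu(\bm n)$ is the set of gluings of our $l$ polygons that have one component.

\begin{definition}\label{def:rule}
A \textbf{rule} $\Rl$ on a state chooses, as a function of the moves already made, an orientation of the current pieces and an unused item. Given a gluing $\glu$, we repeatedly make the move of $\glu$ that contains the chosen item. We denote by $\vartheta_\Rl(\glu)$ the number of moves that are twisted at the time they are made. An \textbf{open rule} chooses only sides, and is applied in the same way to open gluings.
\end{definition}

We call the other item of the move the \emph{partner} of the chosen one. Apart from the orientations, a rule is a peeling algorithm in the sense of random planar maps \cite{Cur}.

\subsection{Root-edge deletion}\label{sec:root}

Write the polygons as a list of words in their sides, and let $\bar A$ be the reversal of a word $A$. The \emph{root-edge rule} chooses the first side $x$ of the first non-empty word. If the partner $x'$ lies in another word, we rotate that word so that it starts with $x'$. The words involved are replaced as follows, and the new words are put at the front of the list:
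\begin{equation}\label{eq:table}
\begin{array}{c|cc}
 &\text{straight}&\text{twisted}\\ \hline
xAx'B & B,\ A & \bar AB\\
xA,\ x'B & BA & \bar BA
\end{array}
\end{equation}
Each word is oriented from left to right. The statistic $\vartheta$ of the introduction is the one given by this rule.

A twisted internal move is a \emph{cross-border}. A straight internal move is a \emph{handle} if $A$ and $B$ lie in the same component of the remaining gluing, and a \emph{bridge} otherwise. Let $\map\in\Glu(\bm n)$ have $i$ handles and $k$ cross-borders. During the process, the number of components goes from $1$ to $\#V_\map$ and the number of pieces goes from $l$ to $\#V_\map$. So there are $\#V_\map-1$ bridges and $l-1+i$ joins. Counting all the moves, we get
\begin{equation}\label{eq:degree}
h(\map)=2i+k,\qquad \vartheta(\map)\le (l-1+i)+k=l-1+h(\map)-i .
\end{equation}

A gluing is determined by recording, at each step, the position of $x'$ in the list and whether the move is twisted. Both kinds of join in \eqref{eq:table} give words of the same length. We may therefore change the recorded twist of any join and keep the rest of the record. We call this \emph{switching} the join. It affects neither connectedness, nor the number of vertices, nor the nature of any move. Hence the maps with $i$ handles and $k$ cross-borders fall into switching classes of size $2^{l-1+i}$. If $a_{i,k}$ is the number of these classes, we obtain La Croix's decomposition
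\begin{equation}\label{eq:basis}
\sum_{\map\in\Glu(\bm n)}b^{\vartheta(\map)}N^{\#V_\map}=\alpha^{l-1}\sum_{i,k\ge0}a_{i,k}\,\alpha^ib^kN^{\nu-2i-k}.
\end{equation}

We recall why \eqref{eq:LC} holds. Let $F$ be a polynomial in $p_1,p_2,\dots$, and put $p_0=N$. Integration by parts gives, for $k\ge1$,
\[
\E[p_kF]=\E\Bigl[\Bigl(\sum_{i+j=k-2}p_ip_j+b(k-1)p_{k-2}\Bigr)F+(1+b)\sum_{j\ge1}j\,p_{k+j-2}\frac{\partial F}{\partial p_j}\Bigr].
\]
By \eqref{eq:table}, the sum of $b^\vartheta N^{\#V}$ over all gluings satisfies the same recursion, so it equals the moment. The rule treats each component as it would treat it alone. Thus $\vartheta$ is additive over components, and the cumulant is the sum over connected gluings.

\begin{remark}
Here is the relation with \cite[Definition 4.1]{LaC}. By induction on the moves, each of the $l-1$ non-root polygons, and each word $A$ created by a handle, stays untouched until a join absorbs it. Reversing such a word changes the twist of that join and nothing else. Let $\eta$ be $\vartheta$ minus the number of twisted joins that absorb one of the original polygons. Then $\eta$ depends only on the underlying rooted map, and it vanishes exactly when that map is orientable. It is additive at a bridge, unchanged at a join, and increased by $1$ at a cross-border. The two ways of attaching a handle increase it by $0$ and by $1$. These are La Croix's axioms for a measure of non-orientability. The orientations of the non-root faces supply the factor $\alpha^{l-1}$ in \eqref{eq:basis}.
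\end{remark}

\section{Changing the order of the moves}\label{sec:exchange}

The next proposition is the key to Theorem~\ref{thm:main}. For circles alone it is a bijective form of the compatibility of the Virasoro constraints; commutation relations of this kind are central in \cite{CD22}. We need it in the presence of arcs, in order to postpone the moves on ends.

\begin{prop}\label{prop:exchange}
Let $\Rl$ and $\Rl'$ be two rules on a state $S$. There is a bijection $\Xi$ from the set of gluings of $S$ to itself that preserves the components and the number of vertices, and satisfies $\vartheta_{\Rl'}(\Xi\glu)=\vartheta_{\Rl}(\glu)$.
\end{prop}

\begin{proof}
Call a join of two sides \emph{free} if at least one of the two pieces is a circle. Its two identifications give isomorphic states. Within this proof we use a larger class of rules: at each step, and for each partner that would give a free join, the rule may declare which of the two identifications counts as twisted.

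Write $\Rl\sim\Rl'$ when $\Xi$ has been constructed. This is an equivalence relation. We argue by induction on the number of items, which we use in the following form.

\begin{quote}
$(*)$ Stop each of the two rules after one or two moves. Suppose that the possible beginnings for $\Rl$ are matched bijectively with those for $\Rl'$. Suppose that matched beginnings contain equally many twisted moves, connect the same groups of pieces of $S$, and turn each group into isomorphic states. Then $\Rl\sim\Rl'$.
\end{quote}
Indeed, we transport the rest of the gluing and the rest of $\Rl$ by the isomorphism, and apply the induction hypothesis to the smaller state.

\medskip\noindent\emph{Step 1: rules with the same first item $x$.}
Reversing all the pieces changes no twist, so we may assume that the two orientations agree on the piece of $x$. We match each internal move with itself. For a partner giving a free join, we match straight with straight and twisted with twisted. Any other join, with a piece $Q$, is matched with itself if the two orientations of $Q$ agree, and with its image under the reflection of $Q$ if they do not. By $(*)$ the rules are equivalent.

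We may now write $x\sim y$ when the rules starting at $x$ are equivalent to those starting at $y$. It remains to show that all items are equivalent.

\medskip\noindent\emph{Step 2: two sides of a circle, or the two ends of an arc.}
An automorphism of the piece sends $x$ to $y$. It transports a rule starting at $x$ to an equivalent rule starting at $y$. So $x\sim y$.

\medskip\noindent\emph{Step 3.} We show that $x\sim y$ in each of these cases:
\begin{enumerate}
\item[(a)] $S$ has no arc, and $x,y$ are sides of different circles;
\item[(b)] $x$ is an end and $y$ is a side of a circle;
\item[(c)] $x$ is an end and $y$ is a side of the same arc.
\end{enumerate}
Fix an orientation $o$ of $S$. For a move $Z$, let $t_Z=1$ if $Z$ is twisted for $o$, and $t_Z=0$ otherwise. We compare a rule that treats $x$ and then $y$ with a rule that treats $y$ and then $x$. Both start from $o$. If the first move is twisted, they reverse one part of the state to orient the new pieces:
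\begin{itemize}
\item for an internal move, the stretch between the two sides (either one, on a circle);
\item for a join of a circle and an arc, the circle;
\item for any other join, the piece of the partner.
\end{itemize}
Everything else keeps the orientation $o$. A free join $Z$ is always declared twisted when $t_Z=1$ and straight when $t_Z=0$.

A move pairing $x$ with $y$ is matched with itself. For both rules, the other beginnings are the pairs $(X,Y)$ of disjoint moves, with $X$ pairing $x$ with some $x'$ and $Y$ pairing $y$ with some $y'$. Call the pair \emph{parallel} if $X$ and $Y$ are joins between the same two pieces of $S$. We claim that the move $Z$ made second has twist
\begin{equation}\label{eq:second}
t_X+t_Y \bmod 2\quad\text{if the pair is parallel},\qquad t_Z\quad\text{otherwise.}
\end{equation}

In case (a), say that $Y$ is second. If it is a join at that time, it is free. If it is internal, there are two possibilities. Either $y'$ was on the circle of $y$, which has been kept or reversed as a whole. Or the pair is parallel, and one of the two circles has been reversed exactly when $t_X=1$.

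In case (b), no pair is parallel. The move $X$ does not touch the circle of $y$, so after $X$ the move $Y$ is either free or internal to that circle. In the other order, $Y$ turns no head into a tail.

In case (c), the move $X$ reverses only the arc of $x'$, and does so exactly when it is a join with $t_X=1$. The move $Y$ exchanges a head and a tail only when $y'$ is on another arc and $t_Y=1$, and then only for that arc. This proves \eqref{eq:second}.

By \eqref{eq:second}, a pair has the same number of twists in both orders, unless it is parallel with $t_X\ne t_Y$. Outside that case we match the pair with itself.

Now let $(X,Y)$ be parallel with $t_X\neq t_Y$. The move $X$ merges the two pieces, and $Y$ is then internal and twisted. The result is a single circle in case (a), and a single arc in case (c). Its length depends only on the two pieces. For a move $Z$ on sides, let $Z^*$ be the other identification of the same sides. For the move $X$ on ends, let $X^*$ pair $x$ with the other end of the arc of $x'$. We match $(X,Y)$ for the first rule with $(X^*,Y^*)$ for the second. The numbers of twists are $t_X+1$ and $t_{Y^*}+1$, which are equal. So $(*)$ applies.

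\medskip\noindent\emph{Step 4: ends $x,y$ of different arcs $P,Q$.}
Choose $o$ so that $x$ and $y$ are tails, and use the two rules of Step 3. Let $\iota$ exchange the tails of $P$ and $Q$, exchange their heads, and fix all other ends. The move pairing $x$ with $y$ is matched with itself. If $(X,Y)$ does not connect $P$ to $Q$, the two moves touch disjoint sets of pieces, and we match the pair with itself.

Otherwise we match $(X,Y)$ with $(\iota Y,\iota X)$. The twists of moves on ends do not depend on lengths, and $\iota$ exchanges the two rules, so the numbers of twists agree. Both pairs concatenate the same arcs into one piece, which is a circle for both or an arc for both. By $(*)$, $x\sim y$.

\medskip
If $S$ has no arc, Step 2 and case (a) show that all items are equivalent. Otherwise all ends are equivalent by Steps 2 and 4, and every side is equivalent to an end by (b) or (c).
\end{proof}

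Once the items are numbered, each choice in this proof can be made by taking the first possibility. The proof then defines one specific bijection $\Xi$.

\section{The two bijections}\label{sec:bij}

We imitate the Householder reduction behind the tridiagonal model \cite{Tro,DE}. Informally, the sides between two corners of the smallest colour stand for the first diagonal entry. The sides leaving such a corner stand for the rest of the first column, and they become the ends of arcs. Gluing these ends last separates the length of the column from its direction, and Proposition~\ref{prop:exchange} plays the part of rotation invariance.

\subsection{Codes}

Let $W$ be a set of corners of a state $S$, none of which contains an end. We write $S|_W$ for the state made of these corners and of the sides with both extremities in $W$. Its ends correspond to the sides of $S$ with exactly one extremity in $W$. All the states $S$ below are obtained from the polygons by such restrictions. They have no circle of length $0$, and a numbering of the corners and sides of the polygons orders their corners, items and pieces.

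\begin{definition}
A \textbf{height function of base $j$} on $S$ is a function $\gamma$ from the corners to $\{j,j+1,\dots\}$ that varies by at most $1$ across each side and equals $j$ on the corners containing an end. A side is \textbf{flat} if $\gamma$ does not vary across it. For $i>j$, the arcs of $S|_{\{\gamma\ge i\}}$ are the \textbf{$i$-excursions}.

A \textbf{code} of base $j$ is a triple $(\gamma,\sigma,\eps)$ such that:
\begin{itemize}
\item $\gamma$ is a height function of base $j$;
\item $\sigma$ consists, for each $i$, of an involution without fixed point of the flat sides of height $i$, and of a permutation of the $i$-excursions;
\item $\eps$ assigns a bit to each flat side or excursion that is not the smallest in its cycle.
\end{itemize}
Its components are the classes of pieces of $S$ connected by the cycles of $\sigma$. A \textbf{coloured code} is a code with $\gamma\le N-1$, together with a colour in $\{i,\dots,N-1\}$ for each cycle of $i$-excursions.
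\end{definition}

On the polygons, the pairs $(\gamma,\sigma)$ are the Motzkin bridges and compatible permutations of \cite[Section 2]{BdA}. In that case each side that is not flat bounds exactly one excursion, and each excursion is bounded by two sides. So the number of bits is
\begin{equation}\label{eq:bits}
n/2-\#\{\text{cycles of excursions}\}.
\end{equation}

\begin{constr}[Closing the arcs]\label{constr:close}
Suppose that an open gluing of a state $T$ has been made. In each of its components there are as many residual arcs as arcs of $T$, since both numbers are half the number of ends. We name the residual arcs after the arcs of $T$ in the same component, in the order of their smallest ends.

We then treat the ends as follows. Start a chain with the first unused residual arc, and make its smaller end active. If the active end is paired with the other end of the chain, the chain closes and we start a new one. Otherwise it is paired with an end of an unused arc. We append that arc to the chain, give it the twist of this move as its bit, and make its other end active. The closed chains are the cycles of a permutation $\sigma$ of the arcs of $T$.
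\end{constr}

\begin{lemma}\label{lem:close}
Let the orientation at each step be any function of the previous moves. Construction~\ref{constr:close} is a bijection from the ways of completing the open gluing to the permutations $\sigma$ with a bit on each arc that is not the smallest in its cycle. The new vertices correspond to the cycles, and the number of new twisted moves is the sum of the bits. The components of the completed gluing are generated by those of the open gluing and by the cycles of $\sigma$.
\end{lemma}

\begin{proof}
A closing move identifies the head and the tail of one arc. It is straight and creates a vertex. Of the two ends of an unused arc, exactly one gives a twisted move. So $\sigma$ and the bits determine the moves one after the other, and they can be chosen freely. The last claim holds because each residual arc is named after an arc of its own component.
\end{proof}

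\subsection{Deleting from the top, and the proof of Theorem~\ref{thm:labels}}

Let $S$ consist of the polygons. A labelled map is the same thing as a height function $\gamma$ of base $0$ together with a connected gluing that is \emph{compatible} with $\gamma$, meaning that it identifies only corners of equal height.

\begin{constr}\label{constr:down}
Take a gluing compatible with $\gamma$. Start from the given orientations and update them by \eqref{eq:table}, reading each circle from the chosen side. For $i=\max\gamma,\dots,1,0$ in turn, do the following.
\begin{enumerate}
\item Treat the flat sides of height $i$ in increasing order. Record each pair as a cycle of $\sigma$, and its twist as the bit of that cycle.
\item The moves made so far form an open gluing of $T=S|_{\{\gamma\ge i\}}$. The sides between heights $i-1$ and $i$ correspond to the ends of $T$. Treat them by Construction~\ref{constr:close}, orienting each arc like the current circle that contains it. Record the permutation and the bits.
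\end{enumerate}
\end{constr}

\begin{prop}\label{prop:down}
Construction~\ref{constr:down} is a bijection from the gluings compatible with $\gamma$ to the codes with height function $\gamma$. It preserves components, and $|\eps|$ is the number of twisted moves. The cycles of $i$-excursions of length $k$ correspond to the vertices of label $i$ with exactly $k\ge1$ edges to label $i-1$. The gluing is oriented if and only if $\eps=0$.
\end{prop}

\begin{proof}
Two flat sides of the same height can be glued in both ways, one straight and one twisted. Two sides between heights $i-1$ and $i$ can be glued compatibly in exactly one way. This move identifies the corresponding ends of $T$. It is straight exactly when one side goes up and the other goes down, that is, when one end is a tail and the other a head. So, given the previous stages, each stage is a bijection by Lemma~\ref{lem:close}. The same lemma gives the claim on twists and, by descending induction on $i$, the claim on components.

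The vertices created by closing the arcs of $T$ are those of label $i$ that have an edge to label $i-1$. A chain of $k$ arcs uses $k$ such edges. Finally, no orientation changes before the first twisted move. So there is no twisted move exactly when the gluing is oriented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $(\gamma,\sigma,\eps)$ be the code of $(\map,\ell)$, and let $(\map',\ell')$ be the labelled map with code $(\gamma,\sigma,0)$. By \eqref{eq:bits}, $\eps$ has $p(\map',\ell')$ bits. All the claims follow from Proposition~\ref{prop:down}.
\end{proof}

\subsection{Removing the colours, and the proof of Theorem~\ref{thm:main}}

\begin{prop}\label{prop:colour}
Let $0\le j\le N-1$ and let $\Rl$ be an open rule on $S$. Construction~\ref{constr:colour} below is a bijection from the open gluings $\glu$ of $S$ with vertices coloured in $\{j,\dots,N-1\}$ to the coloured codes of base $j$ on $S$. It preserves components and satisfies $\vartheta_\Rl(\glu)=|\eps|$. Moreover:
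\begin{enumerate}
\item[(i)] if $S$ has no arc, the height $j$ occurs if and only if some vertex has colour $j$;
\item[(ii)] if the height $i$ does not occur, there are as many cycles of colour $i$ as vertices of colour $i$.
\end{enumerate}
\end{prop}

\begin{constr}\label{constr:colour}
Call a corner of $S$ \emph{low} if $\glu$ makes it part of a residual arc or of a vertex of colour $j$, and \emph{high} otherwise. Call a side low if both its corners are low, high if both are high, and mixed otherwise. Let $W$ be the set of high corners, and put $T=S|_W$.
\begin{enumerate}
\item Record the set $\omega$ of pairs of low sides, each with the twist that its move has under $\Rl$. The moves on high and mixed sides form a gluing $\glu_T$ of $T$, with vertices coloured in $\{j+1,\dots,N-1\}$.
\item Define a rule $\Rl_\omega$ on $T$ by running $\Rl$ on $S$. When $\Rl$ chooses a low side, make the move prescribed by $\omega$. When it chooses a high or mixed side, choose the corresponding item of $T$, and orient the current pieces of $T$ by restriction.
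\item Let $\Rl^\flat$ be the rule on $T$ that first follows a fixed open rule and then applies Construction~\ref{constr:close}, with a fixed convention for orientations. Replace $\glu_T$ by $\Xi\glu_T$, where $\Xi$ is given by Proposition~\ref{prop:exchange} for $\Rl_\omega$ and $\Rl^\flat$. Transfer the colours by listing the vertices of both gluings in the order of their smallest corners.
\item By Lemma~\ref{lem:close}, $\Xi\glu_T$ consists of a coloured open gluing of $T$ and of a permutation of the arcs of $T$, with bits and with coloured cycles. Record this permutation with its bits and colours.
\item Unless $T$ is empty, apply the construction with base $j+1$ to the coloured open gluing of $T$, using the open rule fixed in step 3.
\end{enumerate}
The low corners get height $j$. The rest of the code is made of the records of steps 1 and 4 and of the code from step 5.
\end{constr}

\begin{proof}[Proof of Proposition~\ref{prop:colour}]
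We use descending induction on $j$. Fix a set $W$ of corners containing no end. When $j=N-1$, only $W=\emptyset$ occurs, for gluings and for codes alike, and the induction hypothesis is not needed.

The coloured open gluings whose set of high corners is $W$ are described as follows. The gluing never identifies a corner in $W$ with a corner outside $W$. The vertices made of corners in $W$ have arbitrary colours in $\{j+1,\dots,N-1\}$, and the other vertices have colour $j$. In such a gluing each side is paired with one of the same kind. Low pairs and high pairs admit both identifications, and mixed pairs admit exactly one.

A move on low sides does not affect the high part of the current state. A move on high sides acts on it as a move on sides, and a move on mixed sides acts on it as a move on ends. For the restricted orientations, the induced move has the same twist as the original one. Hence $\Rl_\omega$ is a rule on $T$, the vertices of $\glu_T$ are the high vertices of $\glu$, and
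\[
\vartheta_\Rl(\glu)=|\omega|+\vartheta_{\Rl_\omega}(\glu_T),
\]
where $|\omega|$ is the sum of the bits of $\omega$. Conversely, take any pairing $\omega$ of the low sides with bits, and any gluing of $T$. The procedure of step 2 rebuilds a unique $\glu$ from them, move by move. So step 1 is a bijection.

For fixed $\omega$, steps 3, 4 and 5 are bijections, by Proposition~\ref{prop:exchange}, Lemma~\ref{lem:close} and the induction hypothesis. Together they turn $\vartheta_{\Rl_\omega}(\glu_T)$ into the sum of the remaining bits.

Now consider a height function of base $j$ on $S$ with $\{\gamma>j\}=W$. It must equal $j+1$ on the high corner of each mixed side, so it is the same thing as a height function of base $j+1$ on $T$. Its flat sides of height $j$ are the low sides, and its $(j+1)$-excursions are the arcs of $T$. The outputs of steps 1, 4 and 5 therefore form an arbitrary coloured code with $\{\gamma>j\}=W$.

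The components of $\glu$ are generated by the pairs of $\omega$ and the components of $\glu_T$. The latter are preserved in steps 3, 4 and 5. Property (i) follows from the definition of low corners. For (ii) with $i=j$, no cycle has colour $j$, and no vertex has colour $j$ when there is no low corner. For $i>j$, steps 3 and 4 distribute the vertices of colour $i$ among the cycles of step 4 and the vertices of the open gluing of $T$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polygons have no ends, so their gluings and rules are open. Proposition~\ref{prop:colour} with $j=0$ sends $(\map,c)$ to a connected coloured code $(\gamma,\sigma,\eps)$ with $|\eps|=\vartheta_\Rl(\map)$. By Proposition~\ref{prop:down}, the code $(\gamma,\sigma,0)$ corresponds to a labelled oriented map $(\map',\ell)$, and the colours of its cycles become a function $c'\ge\ell$ on $V^\star$. By \eqref{eq:bits}, $\eps$ has $p(\map',\ell)$ bits. Each of these operations is a bijection.
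\end{proof}

Let us check that the second set in Theorem~\ref{thm:main} is counted by \eqref{eq:BdA}. The sum of $b^{|\eps|}$ over this set is
\[
\sum_{(\map',\ell)}\alpha^{p(\map',\ell)}\prod_{v\in V^\star}\bigl(N-\ell(v)\bigr).
\]
Write $\ell=\ell_0+N-k$, with $\ell_0$ suitable and $\max\ell_0<k\le N$. The product becomes $\prod_{v\in V^\star}(k-\ell_0(v))$. If $1\le k\le\max\ell_0$, connectedness gives a vertex of $V^\star$ with $\ell_0(v)=k$, and this product vanishes. So $k$ may run from $1$ to $N$, as in \eqref{eq:BdA}. Each of the formulas \eqref{eq:LC} and \eqref{eq:BdA} thus follows bijectively from the other.

\section{The expansion order by order}\label{sec:orders}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Take $N=n+2$, so that the label $N-1$ never occurs in a suitable labelling. Given a pointed map $\map$ of Euler genus $h$, give colour $0$ to the marked vertex and colour $N-1$ to all the others. Apply Theorem~\ref{thm:main}.

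By property (i) of Proposition~\ref{prop:colour}, the labelling $\ell$ is suitable. The colours of the cycles are positive and come from vertices of $\map$, so $c'$ is constant, equal to $N-1$. By property (ii), $\#V^\star=\#V_\map-1=\nu-h-1$. This means that the defect is $h$. Since $c'$ carries no information, we obtain the injection.

We claim that its image contains every $(\map',\ell,\eps)$ with $(\map',\ell)\in\Suit_h(\bm n)$ and $\eps=(1,\dots,1)$. Put $c'=N-1$ and let $(\map,c)$ be the preimage under Theorem~\ref{thm:main}. By (i) and (ii), it has a vertex of colour $0$ and $\nu-h-1$ vertices of colour $N-1$. Thus $h(\map)\le h$. On the other hand $\vartheta(\map)=l-1+h$, so \eqref{eq:degree} forces $h(\map)=h$ and $i=0$. In particular $\map$ has no further vertex, and $c$ comes from a pointing. This proves the claim.

By \eqref{eq:degree}, the maps of Euler genus $h$ with $\vartheta=l-1+h$ are the unhandled maps whose $l-1$ joins are all twisted. We have shown that these maps, once pointed, are in bijection with $\Suit_h(\bm n)$. Each switching class of unhandled maps has $2^{l-1}$ elements and contains exactly one of them. The required mapping switches every straight join, keeps the rank of the marked vertex in the order of creation of the vertices, and then applies the bijection.
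\end{proof}

In the notation of \eqref{eq:basis}, we get $\#\Suit_h(\bm n)=(\nu-h)\,a_{0,h}$ for every $h$. Also $a_{g,0}$ is the number of oriented maps of genus $g$, since a switching class without cross-borders contains exactly one oriented map. For $\nu>2$, this gives the term that follows the two in \cite[Corollary 1.3]{BdA}:
\[
[N^{\nu-2}]\,\kappa_l(\bm n)=\alpha^{l-1}\Bigl(b^2\,\frac{\#\Suit_2(\bm n)}{\nu-2}+\alpha\,\#\{\map\in\Ori(\bm n)\text{ of genus }1\}\Bigr).
\]

The next formula expresses all the distance statistics of \cite{BdA} through the numbers $a_{i,k}$. It uses only the equality of the two expansions.

\begin{corol}\label{cor:coeff}
For all $d,q\ge0$,
\[
\langle e_q\rangle_{\bm n,\,l-1+d}=\sum_{2i+k\le d+q}(-1)^i\binom{k}{d-i}\binom{\nu-2i-k}{d+q+1-2i-k}\,a_{i,k}.
\]
\end{corol}

\begin{proof}
Equate \eqref{eq:basis} with \eqref{eq:BdA}, subtract the same identity at $N-1$, and divide by $\alpha^{l-1}$. We get the polynomial identity
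\[
\sum_{i,k}a_{i,k}\,\alpha^i(\alpha-1)^k\bigl(N^{\nu-2i-k}-(N-1)^{\nu-2i-k}\bigr)
=\sum_{d,q}(-1)^q\alpha^dN^{\nu-1-d-q}\langle e_q\rangle_{\bm n,\,l-1+d}.
\]
It remains to compare the coefficients of $\alpha^dN^{\nu-1-d-q}$.
\end{proof}

\begin{ex}
For a single square, $\kappa_1(4)=2N^3+5bN^2+(3b^2+\alpha)N$. The oriented maps are two paths with three vertices and one map on the torus. Each path has $3$, $5$ and $1$ suitable labellings with one, two and three local minima respectively. So $\Suit_0$, $\Suit_1$ and $\Suit_2$ have $6=3\cdot2$, $10=2\cdot5$ and $3=1\cdot3$ elements, as Corollary~\ref{cor:surface} requires. Corollary~\ref{cor:coeff} gives $\langle e_1\rangle_{(4),0}=2\cdot3+5\cdot2=16$, which is the sum of all distances from the marked vertex in the six pointed paths.
\end{ex}

\section{Bipartite maps and the Laguerre ensemble}\label{sec:laguerre}

Let $1\le N_0\le N_1$ be integers. The Laguerre $\beta$-ensemble is the law on $(0,\infty)^{N_0}$ with density proportional to
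\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{\beta(N_1-N_0+1)/2-1}\mathrm{e}^{-\beta\lambda_i/2}.
\]
Let $\kappa^{\mathrm L}_l(\bm n)$ be the cumulants of its power sums, where $n=\sum_i n_i$ may now be odd.

We take polygons with $2n_1,\dots,2n_l$ sides, whose corners are alternately even and odd, and we allow only the moves that respect parity. Let $\Glu^{\mathrm L}(\bm n)$ and $\Ori^{\mathrm L}(\bm n)$ be the resulting sets of connected maps and of connected oriented maps. Write $e(v)\in\{0,1\}$ for the parity of a vertex, and put
\[
C_e=\{e,e+2,\dots,e+2N_e-2\}.
\]
A labelling or a colouring is \emph{admissible} if its value at each vertex $v$ lies in $C_{e(v)}$.

\begin{theorem}\label{thm:laguerre}
For every rule, Theorem~\ref{thm:main} holds for $\Glu^{\mathrm L}(\bm n)$ and $\Ori^{\mathrm L}(\bm n)$, with $c,\ell,c'$ admissible and $p=n-\#V^\star$. Consequently
\begin{align*}
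\kappa^{\mathrm L}_l(\bm n)&=\sum_{\map\in\Glu^{\mathrm L}(\bm n)}b^{\vartheta(\map)}\prod_{v\in V_\map}N_{e(v)}\\
&=\sum_{\map\in\Ori^{\mathrm L}(\bm n)}\ \sum_{\ell\ \mathrm{admissible}}\alpha^{\,n-\#V^\star}\prod_{v\in V^\star}\bigl(N_{e(v)}-\lfloor\ell(v)/2\rfloor\bigr).
\end{align*}
\end{theorem}

The first equality is the bipartite counterpart of \eqref{eq:LC}; compare \cite{LaC,CD22}. The second is the counterpart of \eqref{eq:BdA}.

Call a state \emph{bipartite} if its corners have alternating parities and all its ends lie in corners of the same parity. This class of states is stable under the allowed moves.

\begin{lemma}\label{lem:bip}
Proposition~\ref{prop:exchange} holds for bipartite states, with the number of vertices of each parity preserved.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{prop:exchange}, using only the rules of Definition~\ref{def:rule} and only isomorphisms that respect parity. Every piece has a reflection that respects parity, because arcs have even length. The automorphisms of a circle are still transitive on its sides. So Step 1 holds, with all joins treated by reflection, and Steps 2 and 4 are unchanged.

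In Step 3, two sides can now be identified in only one way, so we need another matching. In case (a), if $x$ is paired with $y$, we let both rules make a second move, at the same side of the merged circle. Every beginning then has two moves. Give it the weight $b^{t}$, where $t$ is its number of twists. Its \emph{outcome} consists of the groups of pieces it connects and of the isomorphism type produced by each group. It suffices to show that each outcome has the same total weight, as a polynomial in $b$, for both rules. We can then match the beginnings of equal outcome and weight in lexicographic order, and apply $(*)$.

These totals do not change if every join is given the weight $\alpha/2$ in place of $1$ or $b$. Indeed, reflecting the piece of the partner pairs straight joins with twisted joins that give isomorphic states. This settles the second move. For the first move, we must also check that the two paired states admit an isomorphism matching the items chosen second. This is clear unless the reflected piece contains the second of $x,y$. In that case the item chosen second is a side of the merged circle or an end of the merged arc, and all such items are equivalent under automorphisms.

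Each move now has weight $1$, $b$ or $\alpha/2$, according as it is straight internal, twisted internal, or a join. These weights do not depend on orientations. The beginnings that pair $x$ with $y$ are the same for both rules. In case (a), a parallel pair has weight $\frac\alpha2\, b^{(t_X+t_Y)\bmod 2}$ in both orders. For any other pair, neither move changes the kind of the other, with one exception. It occurs in case (c), when $y'$ lies on another arc $Q$, and $x'$ is an end of $Q$ or the other end of the arc $P$ of $x$.

Fix such a move $Y$. Orient $P$ and $Q$ so that $x$ is a tail and $Y$ is straight. The three choices of $x'$ give the following weights.
\[
\begin{array}{l|l|c|c}
x'&\text{result}&x\text{ first}&y\text{ first}\\ \hline
\text{head of }Q&\text{a circle and an arc}&\alpha/2&\alpha/2\\
\text{tail of }Q&\text{one arc}&b\alpha/2&\alpha^2/4\\
\text{head of }P&\text{one arc}&\alpha/2&\alpha^2/4
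\end{array}
\]
The last two rows have the same outcome, and their total is $\alpha^2/2$ in both columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laguerre}]
Put $C=C_0\cup C_1$. We require heights and colours to lie in $C$ and to have the parity of their corner or vertex. A cycle of $i$-excursions takes a colour $\ge i$ of the parity of $i$. Proposition~\ref{prop:down} applies as it stands, since a gluing compatible with such a height function respects parity.

We prove Proposition~\ref{prop:colour} for bipartite states such that, if there is an arc, then $j\in C$ and the ends have the parity of $j$. The descending induction starts at $j>\max C$, where both sets are empty unless $S$ is. Low corners have the parity of $j$, and there are none if $j\notin C$. So there is no low side, and $T$ is bipartite with ends of the parity of $j+1$.

Suppose that $T$ has an arc and $j+1\notin C$. Then $C$ has no element $\ge j+1$ of that parity, and this $W$ contributes neither a coloured gluing nor a coloured code. In all other cases the proof is unchanged, with Lemma~\ref{lem:bip} in step 3 and the colours transferred within each parity. This gives the bijection. The set $C_{e(v)}$ has $N_{e(v)}-\lfloor\ell(v)/2\rfloor$ elements $\ge\ell(v)$, which gives the second equality.

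For the first equality, put $p_0=N_0$. Integration by parts gives, for $k\ge1$,
\[
\E[p_kF]=\E\Bigl[\Bigl(\sum_{i+j=k-1}p_ip_j+(N_1-N_0)p_{k-1}+b(k-1)p_{k-1}\Bigr)F+\alpha\sum_{j\ge1}j\,p_{k+j-1}\frac{\partial F}{\partial p_j}\Bigr].
\]
The weighted sum over all bipartite gluings obeys the same recursion. A side of a $2k$-gon has $k$ straight internal moves. They give the first two terms, because an empty $A$ and an empty $B$ in \eqref{eq:table} are vertices of opposite parities. The side also has $k-1$ twisted internal moves, and $j$ straight and $j$ twisted joins with each other $2j$-gon. We pass to cumulants as in Section~\ref{sec:root}.
\end{proof}

\begin{remark}
The bijections of Theorems~\ref{thm:main} and~\ref{thm:laguerre} do not control vertex degrees, so they do not reach the full $b$-conjecture. We also do not know whether, for the root-edge rule, the recursion of Section~\ref{sec:exchange} can be replaced by a construction as direct as that of Theorem~\ref{thm:labels}.
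\end{remark}

\end{document}
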